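\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,comma,authoryear]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{\bf The optimal mechanism for ownership transfer\\ with expert advice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sale of a public asset concerns both the buyers, who can be charged, and an advising expert, who cannot. Caragiannis, Filos-Ratsikas, Nath, and Voudouris showed that, with one expert and two bidders, the best approximation of the social welfare by a truthful mechanism lies between $1.14078$ and $5/4$, and asked for this gap to be closed. We prove that the exact answer is
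\[
1+\max_{0<y<1}\; y(1-y)(1-y^2)^{1/y}\approx 1.15669 .
\]
The optimal mechanism is explicit. It lets the expert choose from a bid-dependent menu of lotteries, some of which may leave the asset unsold. The matching lower bound holds even if the values of the bidders are public. We also determine the optimal ratio of universally truthful mechanisms for every number $m\ge 2$ of bidders; it equals $\frac32-\frac1{2m}$.
\end{abstract}

\section{Introduction}\label{sec:intro}
When every participant in a collective decision can be charged, the VCG mechanism maximizes the social welfare truthfully. When nobody can be charged, the designer must create incentives through the choice of the outcome itself, typically by randomizing, and some welfare is lost. Many decisions fall between these extremes. A government that privatizes a company can charge the buyers, but it also cares about the opinion of an expert on who should run the company, and her compensation does not depend on the decision.

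\citet{CFNV} introduced a model for such \emph{hybrid social choice} problems. Two bidders compete for an item, and an expert has cardinal preferences over selling to the first, selling to the second, and not selling. They found the best truthful mechanisms in several restricted classes. The strongest of their mechanisms has approximation ratio $5/4$, while their lower bound for unrestricted truthful mechanisms is $1.14078$. Closing this gap is the first open problem in their paper, and we solve it here.

\subsection{Our contribution and techniques}
Throughout, let
\begin{equation}\label{eq:rho}
\varphi(y)=y(1-y)(1-y^2)^{1/y}\qquad\text{and}\qquad \rho^*=1+\max_{0<y<1}\varphi(y)\approx1.15669 .
\end{equation}
Our main result is that \emph{the optimal approximation ratio of truthful mechanisms with one expert and two bidders is exactly $\rho^*$}. As in \citep{CFNV}, truthfulness means that honest reporting maximizes expected utility, whatever the others report. For the stronger requirement of universal truthfulness, we find the optimal ratio for any number of bidders. Table~\ref{tab:results} gives a summary.

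\begin{table}[h]
\centering
\begin{tabular}{llll}
\hline
class of mechanisms & previously known & this paper & reference\\
\hline
truthful, two bidders & at most $1.25$ & at most $\rho^*$ & Theorem~\ref{thm:upper}\\
 & at least $1.14078$ & at least $\rho^*$ & Theorem~\ref{thm:lower}\\[3pt]
universally truthful, $m$ bidders & at most $1.25$ for $m=2$ & exactly $\frac32-\frac1{2m}$ & Theorems~\ref{thm:RT}, \ref{thm:RT-lower}\\[2pt]
\hline
\end{tabular}
\caption{Our bounds and those of \citet{CFNV}.}\label{tab:results}
\end{table}

Not selling is never better for the welfare than selling to the highest bidder. Nevertheless, mechanisms that always sell cannot beat $5/4$ \citep{CFNV}. We use the probability of no sale as a substitute for money, in two ways. If the expert ranks no sale last, it is a price that she pays for favoring the lower bidder. If she ranks it first, it is a reward for not favoring the lower bidder. The prices come from a differential equation, and the corresponding differential inequality gives the lower bound.

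This determines the shape of the mechanism near the worst ratio of the two bids. Most of the work goes into extending it to all bids so that, for every report of the expert, each bidder's winning probability is monotone in her bid. It turns out that this can be done with no loss in the approximation ratio.

\subsection{Related work}
The closest work is that of \citet{CFNV}; we refer to its arXiv version and know of no later improvement of its bounds. Besides the results above, it gives the optimal ratios of ordinal ($1.5$), bid-independent ($1.377$), expert-independent ($1.343$), and deterministic ($1.618$) mechanisms. We build on three of its ideas. Its unconditional lower bound uses two of the profiles in our continuous family. Its analysis of bid-independent mechanisms combines the envelope formula with a welfare constraint to obtain a differential equation, as we do. Finally, our universally truthful mechanism generalizes its mechanism $R$.

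On the bidders' side we rely on \citet{Myerson}. The expert's side belongs to approximate mechanism design without money \citep{PT}. Eliciting cardinal preferences through lotteries has been studied by \citet{Freixas}, \citet{BBS}, and \citet{FT}. Letting an agent choose from a restricted set is the standard approach in delegation; see \citet{KK} for threshold rules and \citet{BD} for menus of lotteries. In our problem the menu additionally depends on the reports of other strategic agents.

\subsection{Roadmap}
Section~\ref{sec:prelim} contains the model. Section~\ref{sec:universal} treats universally truthful mechanisms and is independent of the later sections. The optimal mechanism appears in Section~\ref{sec:menu}, the matching lower bound in Section~\ref{sec:lower}, and open questions in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelim}
There are $m\geq 2$ bidders and one expert; unless we say otherwise, $m=2$. An \emph{option} is either a bidder, who receives the item, or the no-sale option $\oslash$. Bidder $i$ has value $w_i\ge0$ for the item and quasilinear utility. The expert has a valuation $v$ over the options with minimum $0$ and maximum $1$, and she neither pays nor is paid.

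The \emph{normalized bids} are $\bar w_i=w_i/\max_j w_j$; if all bids are zero, we set them all to $1$. The social welfare is $\SW(i)=v(i)+\bar w_i$ for bidder $i$ and $\SW(\oslash)=v(\oslash)$, and $\OPT$ is the largest welfare of an option. A mechanism maps the reports to a lottery over the options and to payments for the bidders. Its \emph{approximation ratio} is the supremum of $\OPT/\E[\SW]$ over all profiles. It is \emph{truthful} if no participant can increase her expected utility by misreporting, for any reports of the others. It is \emph{universally truthful} if it is a fixed probability distribution over deterministic truthful mechanisms.

\subsection{The bidders' view of profiles and lotteries}
With two bidders we follow \citep{CFNV} and list the options in the order high-bidder, low-bidder, $\oslash$, breaking a tie in the bids by a fixed priority. A profile is described by the normalized low bid $y\in[0,1]$ and the expert's values $v=(h,\ell,n)$. A lottery is a triple $(a,b,c)$ in the same order, and its expected welfare is
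\[
(1+h)a+(y+\ell)b+nc .
\]
We write $(a,b,c)\preceq(a',b',c')$ if $a\ge a'$ and $b\le b'$. A family of lotteries indexed by $y$ is \emph{monotone} if it is non-decreasing in this order.

\subsection{Reasoning about truthfulness}
Suppose that the bids determine a \emph{menu} of lotteries, and that the mechanism selects from it a lottery of maximum expected value according to the expert's report. Such a mechanism is clearly truthful for the expert. For the bidders we use the following fact.

\begin{lemma}[\citealp{Myerson}]\label{lem:myerson}
Suppose that, for all fixed reports of the others, the winning probability $q_i(w_i)$ of bidder $i$ is non-decreasing in her bid. Then the payment $w_iq_i(w_i)-\int_0^{w_i}q_i(s)\ud s$ makes the mechanism truthful for her. The payment and her expected utility are non-negative.
\end{lemma}

\subsection{The constant $\rho^*$}
The function $\psi(y)=\ln\varphi(y)=\ln y+\ln(1-y)-\sum_{j\ge1}y^{2j-1}/j$ is strictly concave on $(0,1)$, with
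\[
\psi'(y)=\frac1y-\frac1{1-y}-\frac2{1-y^2}-\frac{\ln(1-y^2)}{y^2}.
\]
Evaluation gives $\psi'(0.358)>0$, $-0.012<\psi'(0.36)<0$, and $0.15668<\varphi(0.36)<0.15669$. So $\varphi$ has a unique maximizer $y^*\in(0.358,0.36)$, and concavity yields $\varphi(0.36)\le\varphi(y^*)\le e^{0.000024}\varphi(0.36)$. We put
\[
r=1/\rho^*,\qquad \delta=1-r,\qquad \tau=1/(1+y^*).
\]
Then $\delta=r\varphi(y^*)$, and the only estimates of these constants that we need are
\begin{equation}\label{eq:num}
1.1566<\rho^*<1.1567,\qquad 0.135<\delta<0.136,\qquad 0.735<\tau<0.737 .
\end{equation}

\section{Warmup: Universally truthful mechanisms}\label{sec:universal}
In this section $m\ge2$ is arbitrary and $\rho_m=\frac32-\frac1{2m}$. The \emph{random threshold} mechanism RT draws $z$ uniformly from $[0,\rho_m]$ and calls bidder $i$ \emph{eligible} if $\bar w_i\ge\min\{z,1\}$. It sells to the expert's favorite eligible bidder, breaking ties by a fixed priority. For $m=2$ this is, up to ties, mechanism $R$ of \citep{CFNV}.

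\begin{theorem}\label{thm:RT}
Mechanism RT is universally truthful and has approximation ratio at most $\rho_m$.
\end{theorem}

\begin{proof}
Fix $z$. The expert obtains her favorite option in a set that she cannot influence. A winner who raises her bid stays eligible and makes nobody else newly eligible, so she still wins. By Lemma~\ref{lem:myerson}, the mechanism is truthful for each $z$.

Rename the bidders so that $0=:\bar w_0\le\bar w_1\le\dots\le\bar w_m=1$, and let $\Delta_j=\bar w_{j+1}-\bar w_j$ for $0\le j<m$. The normalized bid $Y$ of the winner satisfies $1-Y=\sum_j\Delta_j\mathbf 1[Y\le\bar w_j]$. If $\Delta_j>0$, then $\bar w_j<1$, and $Y\le\bar w_j$ implies $z\le\bar w_j$. Using $\sum_j(2\bar w_j\Delta_j+\Delta_j^2)=1$ and $\sum_j\Delta_j^2\ge1/m$, we get
\[
\E[Y]\ge1-\frac1{\rho_m}\sum_j\bar w_j\Delta_j\ge1-\frac{1-1/m}{2\rho_m}=\frac1{\rho_m}.
\]
Any bidder $i$ is eligible with probability at least $\bar w_i/\rho_m$, and in that event the expert obtains at least $v(i)$. Hence $\rho_m\E[\SW]\ge1+\bar w_iv(i)\ge\bar w_i+v(i)=\SW(i)$. Also $\rho_m\E[\SW]\ge1\ge\SW(\oslash)$.
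\end{proof}

\begin{theorem}\label{thm:RT-lower}
Every universally truthful mechanism has approximation ratio at least $\rho_m$. The same holds for every mechanism that uses only the bids and the expert's ranking of the options.
\end{theorem}

\begin{proof}
Call $\oslash$ option $0$, let bidder $j$ bid $j/m$, and consider the valuations with $1=v(0)>v(1)>\dots>v(m)=0$. For fixed bids, a deterministic truthful mechanism selects the expert's favorite option in its range. So a mechanism of either kind uses the same lottery $(\pi_0,\dots,\pi_m)$ for all these valuations. Let $\rho$ be its ratio and $\mu=\sum_i\pi_i\,i/m$. For $0\le j<m$, let $v$ tend to the indicator of $\{0,\dots,j\}$. Comparing with option $j$ gives
\[
\mu+\sum_{i\le j}\pi_i\ge\frac{1+j/m}{\rho}.
\]
The average over $j$ of the left side is $\mu+(1-\mu)=1$, and that of the right side is $\rho_m/\rho$.
\end{proof}

\section{An optimal truthful mechanism}\label{sec:menu}
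We return to two bidders. By Theorem~\ref{thm:RT-lower}, beating $5/4$ requires using the intensities of the expert's preferences. Our menu will consist of a curve of lotteries, meant for an expert who prefers the low-bidder, and two further lotteries. We describe the curve, truncate it, and then complete the menu.

\subsection{A curve of lotteries}
For $y\in[0,1)$ and $t\in[0,1]$, let
\[
I(y,t)=\int_t^1\frac{\ud s}{1-ys},\qquad K(y,t)=\frac{\delta\, e^{I(y,t)}}{1-y},\qquad G(y,t)=(1-yt)K(y,t).
\]
Since $e^{yI(y,t)}=\frac{1-yt}{1-y}$, we have $G=\delta e^{(1+y)I}$. Thus $K$ is strictly increasing in $y$, $G$ is non-decreasing in $y$, and both are decreasing in $t$. Define $C_y(t)=(a_y(t),b_y(t),c_y(t))$ by
\begin{equation}\label{eq:curve}
a_y(t)=r-(1+y)K(y,t),\quad b_y(t)=(1+t)K(y,t),\quad c_y(t)=\delta-(t-y)K(y,t).
\end{equation}
The coordinates sum to $1$. The first may be negative, but such points will be removed by the truncation. We record some immediate properties. First,
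\begin{equation}\label{eq:Cmono}
C_y(t)\preceq C_{y'}(t)\ \text{ for } y\le y',\qquad C_y(1)=\Bigl(1-\frac{2\delta}{1-y},\ \frac{2\delta}{1-y},\ 0\Bigr).
\end{equation}
Second, $\partial_tK=-K/(1-yt)$ gives
\begin{equation}\label{eq:deriv}
a_y'(t)=\frac{(1+y)K(y,t)}{1-yt}>0,\qquad b_y'(t)=-t\,a_y'(t),\qquad c_y'(t)=-(1-t)\,a_y'(t).
\end{equation}
In particular, $b_y(t)\ge 2\delta/(1-y)$ and $c_y(t)\ge0$. Moreover,
\begin{equation}\label{eq:peak}
s\mapsto t\,a_y(s)+b_y(s)\ \text{ increases on $[0,t]$ and decreases on $[t,1]$},
\end{equation}
so $C_y(t)$ is the favorite point of an expert with values $(t,1,0)$. Third, substituting \eqref{eq:curve} gives
\begin{align}
t\,a_y(t)+b_y(t)&=rt+G(y,t),\label{eq:util}\\
(1+t)a_y(t)+(1+y)b_y(t)&=r(1+t),\label{eq:tight}\\
(1-y)b_y(t)+c_y(t)&=\delta+G(y,t).\label{eq:G}
\end{align}

The next lemma is where the exact value of $\rho^*$ enters. It says that the point with parameter $\tau$ has enough welfare when the expert's values are $(0,1,0)$, for every $y$.

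\begin{lemma}\label{lem:saddle}
For every $y\in[0,1)$, we have $a_y(\tau)+(1+y)b_y(\tau)\ge r(1+y)$.
\end{lemma}

\begin{proof}
The left side equals $r+(1+y)\tau K(y,\tau)$, so the case $y=0$ is clear. For $y>0$ we must show $F(y,\tau)\ge\ln r$, where
\[
F(y,t)=\ln\frac{(1+y)\,t\,K(y,t)}{y}=\ln(\delta t)+\ln\Bigl(1+\frac1y\Bigr)-\ln(1-y)+I(y,t).
\]
Each term on the right is convex in $y$. At $t=1/(1+y)$ we have
\[
\partial_tF(y,t)=\frac1t-\frac1{1-yt}=0\qquad\text{and}\qquad F(y,t)=\ln\frac{\delta}{\varphi(y)} .
\]
Differentiating the identity $F(y,1/(1+y))=\ln(\delta/\varphi(y))$ at $y^*$ therefore gives $\partial_yF(y^*,\tau)=0$. By convexity, $F(y,\tau)\ge F(y^*,\tau)=\ln(\delta/\varphi(y^*))=\ln r$.
\end{proof}

We also need to know that the probability of no sale on the curve is small.

\begin{lemma}\label{lem:quad}
Let $(a,b,c)=C_y(t)$ and $D=(1-y)(b+c)-2\delta$. Then $D\ge0$ and $2\delta(1+y)c\le D^2$.
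\end{lemma}

\begin{proof}
By \eqref{eq:Cmono} and \eqref{eq:deriv}, $D=(1-y)(a_y(1)-a_y(t))\ge0$. Let $\lambda=\delta(1+y)/(1-y)^2$. Then $a_y'(s)=\lambda e^{(1-y)I(y,s)}\ge\lambda$, so $1-s\le(a_y(1)-a_y(s))/\lambda$. Hence
\[
c=\int_t^1(1-s)\,a_y'(s)\ud s\le\frac{(a_y(1)-a_y(t))^2}{2\lambda}=\frac{D^2}{2\delta(1+y)}.\qedhere
\]
\end{proof}

\subsection{Truncating the curve}
Fix the constants
\[
\gamma=0.26\qquad\text{and}\qquad\kappa=\frac{\gamma}{1-\gamma}=\frac{13}{37},
\]
and note that $\delta<\gamma<2\delta$ and $0.35<\kappa<0.352$. We keep the points of the curve that satisfy $t\ge\tau$ and $\kappa b+c\le\gamma$. To describe them, let
\[
g(y,t)=\kappa\, b_y(t)+c_y(t)=\delta+\bigl(y+\kappa-(1-\kappa)t\bigr)K(y,t).
\]
By \eqref{eq:deriv}, $g$ is strictly decreasing in $t$. If $g(y,t)\ge\gamma$, the coefficient of $K$ is positive, so
\begin{equation}\label{eq:cross}
g(y,t)\ge\gamma\ \text{ and }\ y'>y\quad\Longrightarrow\quad g(y',t)>\gamma .
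\end{equation}
We have $g(y,1)\le\gamma$ exactly when $y\le y_2$, with equality at $y_2$, where
\[
y_2=1-\frac{2\delta}{1-\gamma}\in(0.63,0.64).
\]
We will use two numerical evaluations. As $G$ and $b_y$ decrease in $t$, \eqref{eq:num} gives
\begin{align}
G(0.46,\tau)&\le0.136\cdot(0.6619/0.54)^{73/23}<0.136\cdot1.91<\gamma,\label{eq:n1}\\
b_{0.47}(\tau)&\le\frac{1.735\cdot0.136}{0.53}\cdot1.235^{100/47}<\frac{1.735\cdot0.136}{0.53}\cdot1.57<0.7 .\label{eq:n2}
\end{align}
From \eqref{eq:n1}, $K(0.44,\tau)\le\gamma/(1-0.44\tau)<0.385$, and so $g(0.44,\tau)<0.136+0.315\cdot0.385<\gamma$. On the other hand, $g(y_2,\tau)>g(y_2,1)=\gamma$. By \eqref{eq:cross}, there is a unique $y_1$ with $g(y_1,\tau)=\gamma$. It satisfies
\[
0.44<y_1<y_2,
\]
and $g(y,\tau)\le\gamma$ exactly when $y\le y_1$.

For $y\le y_1$, let $\sigma(y)=\tau$. For $y\in[y_1,y_2]$, let $\sigma(y)$ be the unique $t\in[\tau,1]$ with $g(y,t)=\gamma$. Then $\sigma$ is non-decreasing by \eqref{eq:cross}, and $\sigma(y_2)=1$. For $t\in[0,1]$, define
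\[
Q_y(t)=\begin{cases}C_y(\max\{t,\sigma(y)\}),& y\in[0,y_2],\\ (\gamma,\,1-\gamma,\,0),& y\in[y_2,1],\end{cases}
\qquad\text{and}\qquad P_y=Q_y(0).
\]
The two cases agree at $y_2$. Every $(a,b,c)=Q_y(t)$ satisfies $b\ge\gamma$, $c\ge0$, and $\kappa(b+c)\le\kappa b+c\le\gamma$. It is therefore a lottery, and
\begin{equation}\label{eq:range}
\gamma\le a\le1-\gamma,\qquad\gamma\le b\le1-\gamma,\qquad0\le c<\gamma .
\end{equation}
By \eqref{eq:deriv}, among the lotteries $Q_y(t)$ the endpoint $P_y$ has the smallest $a$, the largest $b$, and the largest $c$. Furthermore,
\begin{equation}\label{eq:line}
\text{for $y\ge y_1$, the lottery $P_y=(a,b,c)$ satisfies }\ \kappa b+c=\gamma\ \text{ and }\ a=1-\gamma-(1-\kappa)b .
\end{equation}

The next two lemmas show that the truncation preserves monotonicity and the guarantee of Lemma~\ref{lem:saddle}.

\begin{lemma}\label{lem:Qmono}
For every $t\in[0,1]$, the family $y\mapsto Q_y(t)$ is monotone on $[0,1]$.
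\end{lemma}

\begin{proof}
On $[0,y_1]$ this is \eqref{eq:Cmono}, and on $[y_2,1]$ the family is constant. Let $y_1\le y<y'\le y_2$. Write $P_y=(a,b,c)$, $P_{y'}=(a',b',c')$, and $s=\sigma(y')$. By \eqref{eq:peak} and \eqref{eq:util},
\[
sa+b\le rs+G(y,s)\le rs+G(y',s)=sa'+b'.
\]
Both lotteries lie on the line \eqref{eq:line}. Along this line, $sa+b$ strictly increases with $b$, while $a$ decreases. Hence $P_y\preceq P_{y'}$.

This proves $Q_y(t)\preceq Q_{y'}(t)$ for $t\le\sigma(y)$, and \eqref{eq:Cmono} proves it for $t\ge\sigma(y')$. For the remaining $t$ we have $g(y,t)<\gamma<g(y',t)$, so $\sigma(y'')=t$ for some $y''\in(y,y')$. Then
\[
Q_y(t)=C_y(t)\preceq C_{y''}(t)=P_{y''}\preceq P_{y'}=Q_{y'}(t).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:P}
For every $y\in[0,1]$, the lottery $P_y=(a,b,c)$ satisfies $a+(1+y)b\ge r(1+y)$.
\end{lemma}

\begin{proof}
For $y\le y_1$ this is Lemma~\ref{lem:saddle}. For $y\ge y_2$ the left side is $1+y-\gamma y$, and $\gamma y\le2\delta y\le\delta(1+y)$.

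For $y\in[y_1,y_2]$, write $y=0.44+u$ with $0<u<0.2$. We claim that $b\ge0.64+0.3u$. Suppose not. Then \eqref{eq:line} gives
\[
b+c=\gamma+(1-\kappa)b<0.676+0.2u\qquad\text{and}\qquad c=\kappa(0.74-b)>0.035\,(1-3u).
\]
So the quantity $D$ of Lemma~\ref{lem:quad} satisfies
\[
0\le D\le(0.56-u)(0.676+0.2u)-0.27\le0.11\,(1-5u),
\]
and hence $D^2\le0.0121\,(1-3u)$. However, $2\delta(1+y)c>0.27\cdot1.44\cdot0.035\,(1-3u)>0.0136\,(1-3u)$. This contradicts Lemma~\ref{lem:quad} and proves the claim. By \eqref{eq:line} and $r<0.865$,
\[
a+(1+y)b=1-\gamma+(\kappa+y)b\ge0.74+(0.79+u)(0.64+0.3u)\ge0.865\,(1.44+u)\ge r(1+y).\qedhere
\]
\end{proof}

\subsection{The mechanism}
Let $x(y)=\max\{0,\,y-0.8\}$, so that $x(y)\le 0.2$ and $(1-y)x(y)\le0.01$. We add the two lotteries
\[
X_y=\bigl(1-x(y),\ x(y),\ 0\bigr)\qquad\text{and}\qquad T_y=\bigl(1-\gamma,\ x(y),\ \gamma-x(y)\bigr).
\]
The \emph{menu} at $y$ consists of $X_y$, $T_y$, and all $Q_y(t)$ with $t\in[0,1]$. With $P_y=(a,b,c)$, an expert with values $(0,t,1)$ weakly prefers $P_y$ to $T_y$ if and only if $t\ge\theta(y)$, where
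\[
\theta(y)=\frac{\gamma-x(y)-c}{b-x(y)} .
\]

\begin{lemma}\label{lem:theta}
The function $\theta$ is non-increasing on $[0,1]$. Moreover, for every $y$, with $P_y=(a,b,c)$,
\[
y+\theta(y)\le\rho^*\qquad\text{and}\qquad\bigl(1-y-\theta(y)\bigr)\,b\le\delta .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:curve} and \eqref{eq:line},
\[
\theta(y)=\begin{cases}
\dfrac{\gamma-\delta}{b_y(\tau)}+\dfrac{\tau-y}{1+\tau},& y\in[0,y_1],\\[8pt]
\kappa,& y\in[y_1,0.8],\\[2pt]
1-\dfrac{0.48}{1.54-y},& y\in[0.8,1].
\end{cases}
\]
Each formula is valid on its closed interval and is non-increasing there, which proves the first claim.

Next we bound $y+\theta(y)$. On $[0,y_1]$ we have $\theta(y)\le\gamma/b\le\gamma(1-y)/(2\delta)\le1-y$. On $[y_1,0.8]$ we have $y+\kappa<1.152$. On $[0.8,1]$, put $d=1.54-y$; then
\[
y+\theta(y)=2.54-d-0.48/d\le2.54-2\sqrt{0.48}<1.155 .
\]
All three bounds on $y+\theta(y)$ are below $\rho^*$.

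Finally, let $L=(1-y-\theta(y))b$. For $y\le0.46$, \eqref{eq:G} and \eqref{eq:n1} give
\[
L=(1-y)b+c-\gamma=\delta+G(y,\sigma(y))-\gamma\le\delta+G(0.46,\tau)-\gamma<\delta .
\]
For $y\in[0.46,0.8]$ we use $\theta(y)\ge\kappa>0.35$. If $y\le0.47$, then $b\le b_{0.47}(\tau)<0.7$ by \eqref{eq:n2}, and $L\le0.19\cdot0.7<\delta$. If $y\ge0.47$, then $L\le0.18\cdot0.74<\delta$ by \eqref{eq:range}. For $y\ge0.8$ we have $\theta(y)\ge\gamma-x(y)=1.06-y$, so $L<0$.
\end{proof}

We can now define the \emph{lottery menu mechanism} LMM. On normalized low bid $y$ and report $(h,\ell,n)$, it uses the lottery
\[
\begin{cases}
X_y,&\text{if } h\ge\ell\text{ and }h\ge n,\\
T_y,&\text{if } h\ge\ell\text{ and }h<n,\\
Q_y(h),&\text{if } h<\ell\text{ and }\ell\ge n,\\
T_y,&\text{if } h<\ell<n\text{ and }\ell<\theta(y),\\
P_y,&\text{if } h<\ell<n\text{ and }\ell\ge\theta(y),
\end{cases}
\]
and it charges the payments of Lemma~\ref{lem:myerson}. Since valuations are normalized, the first line has $h=1$ and the second has $v=(t,0,1)$ for some $t$. The third has $v=(0,1,t)$ or $v=(t,1,0)$, and the last two have $v=(0,t,1)$.

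\begin{example}
At $y=y^*\approx0.359$, the menu contains $X_y=(1,0,0)$, $T_y=(0.74,0,0.26)$, and a curve from $Q_y(1)\approx(0.5773,0.4227,0)$ to $P_y\approx(0.4427,0.5388,0.0185)$. An expert who strongly prefers the low-bidder can thus raise that bidder's chance from about $42\%$ to about $54\%$ by accepting a small risk of no sale. An expert with values $(0,t,1)$ chooses $T_y$ unless $t\ge\theta(y)\approx0.448$.\hfill$\qed$
\end{example}

\begin{lemma}\label{lem:truthful}
Mechanism LMM is truthful.
\end{lemma}

\begin{proof}
\emph{The expert.} We show that LMM selects a best lottery of the menu. Recall \eqref{eq:range}, and note that $Q_y(t)=(\gamma,1-\gamma,0)$ whenever $x(y)>0$. Consequently, over the whole menu, $X_y$ minimizes both $b$ and $c$, $T_y$ minimizes $b$ and maximizes $c$, and $P_y$ minimizes $a$ and maximizes $b$.

If $h\ge\ell$, write the expert's utility as $h-(h-\ell)b+(n-h)c$. It is maximized by $X_y$ when $h\ge n$ and by $T_y$ otherwise.

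If $v=(0,1,t)$, her utility is $t+(1-t)b-ta$, which is maximized by $P_y=Q_y(0)$.

If $v=(t,1,0)$, then $Q_y(t)$ is best on the truncated curve by \eqref{eq:peak} (trivially so for $y\geq y_2$). In addition, $Q_y(1)$ has $c=0$ and $b\ge x(y)$, so it is at least as good as $X_y$, which is at least as good as $T_y$.

If $v=(0,t,1)$, her utility is $tb+c$. Here $P_y$ is best on the truncated curve and $T_y$ is better than $X_y$. The threshold $\theta(y)$ selects the better of $P_y$ and $T_y$.

\medskip\noindent
\emph{The bidders.} We first show that, for fixed $(h,\ell,n)$, the selected lottery is monotone in $y$. The families $X_y$ and $T_y$ are monotone by definition, and $Q_y(h)$ and $P_y$ are monotone by Lemma~\ref{lem:Qmono}. When $h<\ell<n$, the mechanism may switch between two families. Since $\theta$ is non-increasing, the only possible switch as $y$ grows is from $T_y$ to $P_y$, and $T_y\preceq P_y$ by \eqref{eq:range}.

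Now fix $v$ and the bid of bidder $j$, and let the other bidder $i$ raise her bid. While she is the low-bidder, $y$ does not decrease; while she is the high-bidder, $y$ does not increase. Her winning probability is thus non-decreasing in each range. It remains to check that, at $y=1$, her probability in the role of low-bidder is at most her probability in the role of high-bidder. If $v(i)\le v(j)$, the former is $x(1)=0.2$, whereas every lottery in the menu has $a\ge\gamma$. If $v(i)>v(j)$, the latter comes from $X_1$ or $T_1$ and is at least $1-\gamma$, whereas every lottery in the menu has $b\le1-\gamma$. So Lemma~\ref{lem:myerson} applies.
\end{proof}

\begin{theorem}\label{thm:upper}
Mechanism LMM is truthful and has approximation ratio at most $\rho^*$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:truthful}, it remains to show that the expected welfare $W$ satisfies $W\ge r\,\OPT$, or equivalently $\OPT-W\le\delta\,\OPT$. Write $x=x(y)$ and $P_y=(a,b,c)$.

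\medskip\noindent
\emph{Case 1: $h=1$.} The lottery is $X_y$ and $\OPT=2$. As $x>0$ only for $y>0.8$, the loss $\OPT-W$ is at most $(2-y)x\le1.2\cdot0.2<2\delta$.

\medskip\noindent
\emph{Case 2: $v=(t,0,1)$ with $t<1$.} The lottery is $T_y$ and $\OPT=1+t$. The loss is
\[
(1+t-y)x+t(\gamma-x)=(1-y)x+\gamma t\le0.01+0.26\,t\le0.135\,(1+t)\le\delta(1+t).
\]

\medskip\noindent
\emph{Case 3: $v=(0,1,t)$.} The lottery is $P_y$ and $\OPT=1+y$. By Lemma~\ref{lem:P}, $W\ge a+(1+y)b\ge r(1+y)$.

\medskip\noindent
\emph{Case 4: $v=(t,1,0)$ with $0<t<1$.} The lottery is $Q_y(t)$ and $\OPT=1+\max\{t,y\}$. If $y\le y_2$ and $t\ge\sigma(y)$, then $t\ge\tau>y$, and $W=r(1+t)=r\,\OPT$ by \eqref{eq:tight}.

Otherwise the lottery is $P_y$, and $W=f(t)$ for the affine function $f(s)=(1+s)a+(1+y)b$. Lemma~\ref{lem:P} gives $f(t)\ge f(0)\ge r(1+y)$. In particular, $f(s)\ge r(1+s)$ at $s=0$. To obtain this inequality at $s=t$, it suffices to verify it at some $s\ge t$. If $y\le y_2$, it holds at $s=\sigma(y)$ by \eqref{eq:tight}. If $y>y_2$, it holds at $s=1$, because $f(1)=2-(1-y)(1-\gamma)\ge2-2\delta$.

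\medskip\noindent
\emph{Case 5: $v=(0,t,1)$ with $0<t<1$.} Let $s=y+t$. The three options have welfare $1$, $s$, and $1$, so $\OPT=\max\{1,s\}$.

If $t<\theta(y)$, the lottery is $T_y$ and $W=1+(s-1)x$. For $s\le1$, the loss is at most $(1-y)x\le0.01<\delta$. For $s>1$, we have $W\ge1$ and $\OPT\le y+\theta(y)\le\rho^*$ by Lemma~\ref{lem:theta}.

If $t\ge\theta(y)$, the lottery is $P_y$ and $W=1+(s-1)b$. For $s\le1$, the loss is at most $(1-y-\theta(y))b\le\delta$ by Lemma~\ref{lem:theta}. For $s\in[1,1+y]$, we need $1+(s-1)b\ge rs$. Both sides are affine in $s$, and the inequality is clear at $s=1$. At $s=1+y$ it follows from Lemma~\ref{lem:P}, since $1+yb\ge a+(1+y)b$.
\end{proof}

\section{A matching unconditional lower bound}\label{sec:lower}
We now show that LMM is best possible. The argument keeps the bids fixed, so it uses neither the incentives of the bidders nor any assumption on how the mechanism depends on the bids.

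\begin{theorem}\label{thm:lower}
Every mechanism that is truthful for the expert has approximation ratio at least $\rho^*$.
\end{theorem}

\begin{proof}
Consider such a mechanism with finite ratio $\rho$, and let $q=1/\rho$. Fix the bids $1$ and $y\in(0,1)$. For $t\in[0,1]$, let $a(t)$ and $b(t)$ be the winning probabilities of the high- and the low-bidder when the expert reports $(t,1,0)$. Let $U(t)=t\,a(t)+b(t)$ be her utility. Truthfulness gives
\[
U(t)=\max_{s\in[0,1]}\{t\,a(s)+b(s)\}.
\]
Hence $U$ is convex and Lipschitz, and $U'(t)=a(t)$ almost everywhere.

Selling to the high-bidder has welfare $1+t$, so
\[
q(1+t)\le(1+t)a(t)+(1+y)b(t)=(1+y)U(t)+(1-yt)a(t).
\]
For $V(t)=U(t)-qt$, this says that $(1+y)V(t)+(1-yt)V'(t)\ge0$ almost everywhere. The Lipschitz function
\[
H(t)=V(t)\,(1-yt)^{-1-1/y}
\]
is therefore non-decreasing on $[0,1]$.

At $t=0$, selling to the low-bidder has welfare $1+y$, so $a(0)+(1+y)b(0)\ge q(1+y)$. Let $t_0=1/(1+y)$. The expert with values $(t_0,1,0)$ can report $(0,1,0)$, which shows that $U(t_0)\ge t_0a(0)+b(0)\ge q$. Thus $V(t_0)\ge qy/(1+y)$. On the other hand, $U(1)=a(1)+b(1)\le1$, so $V(1)\le1-q$. Since $1-yt_0=1/(1+y)$, we obtain
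\[
q\,y\,(1+y)^{1/y}\le H(t_0)\le H(1)\le(1-q)(1-y)^{-1-1/y}.
\]
Rearranging gives $\rho-1=(1-q)/q\ge y(1-y)(1-y^2)^{1/y}=\varphi(y)$. Taking $y=y^*$ completes the proof.
\end{proof}

Theorem~\ref{thm:lower} extends to every $m\ge2$: give the additional bidders bid $0$ and expert value $0$, and the proof is unchanged.

\section{Conclusion}\label{sec:open}
With one expert and two bidders, the optimal ratio of truthful mechanisms is $\rho^*\approx1.15669$. The worst-case loss is due entirely to the incentives of the expert, since the ratio would be the same if the bidders' values were public. The optimal ratio under universal truthfulness is $5/4$, so the two notions of truthfulness differ in power already in this smallest setting.

For $m\ge3$ bidders, our results place the optimal ratio of truthful mechanisms between $\rho^*$ and $\frac32-\frac1{2m}$, and we do not know its value. It would be interesting to learn whether the bidders' incentives remain free of cost there. The same question arises with several experts, or when the expert and the bidders have different weights in the welfare.

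\begin{thebibliography}{9}

\bibitem[Barber\`a et~al.(1998)]{BBS}
S.~Barber\`a, A.~Bogomolnaia, and H.~van der Stel.
Strategy-proof probabilistic rules for expected utility maximizers.
\emph{Mathematical Social Sciences}, 35(2):89--103, 1998.

\bibitem[Bechtel and Dughmi(2020)]{BD}
C.~Bechtel and S.~Dughmi.
Delegated stochastic probing. arXiv:2010.14718, 2020.

\bibitem[Caragiannis et~al.(2024)]{CFNV}
I.~Caragiannis, A.~Filos-Ratsikas, S.~Nath, and A.~A. Voudouris.
Truthful ownership transfer with expert advice.
\emph{Mathematical Programming}, 203(1--2):871--900, 2024. Preprint: arXiv:1802.01308.

\bibitem[Feige and Tennenholtz(2010)]{FT}
U.~Feige and M.~Tennenholtz.
Responsive lotteries.
In \emph{Proceedings of the 3rd International Symposium on Algorithmic Game Theory}, 2010.

\bibitem[Freixas(1984)]{Freixas}
X.~Freixas.
A cardinal approach to straightforward probabilistic mechanisms.
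\emph{Journal of Economic Theory}, 34(2):227--251, 1984.

\bibitem[Kleinberg and Kleinberg(2018)]{KK}
J.~Kleinberg and R.~Kleinberg.
Delegated search approximates efficient search.
In \emph{Proceedings of the 19th ACM Conference on Economics and Computation}, 2018.

\bibitem[Myerson(1981)]{Myerson}
R.~B. Myerson.
Optimal auction design.
\emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\bibitem[Procaccia and Tennenholtz(2013)]{PT}
A.~D. Procaccia and M.~Tennenholtz.
Approximate mechanism design without money.
\emph{ACM Transactions on Economics and Computation}, 1(4), article 18, 2013.

\end{thebibliography}
\end{document}
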